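\documentclass[amsmath,amssymb,aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Non-parabolic multifractality at the Weyl semimetal-diffusive metal transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The multifractal spectrum at the disorder-driven transition of a Weyl semimetal has been known to two loops, where it is a parabola. We compute it to three loops for both short-range and long-range correlated scalar disorder. For short-range disorder in $d=2+\varepsilon$ dimensions we find
$\tilde\Delta_q=q(1-q)[\frac38\varepsilon^2+\frac14(q-2)\varepsilon^3]$.
The spectrum is therefore not parabolic, and it violates the symmetry $\tilde\Delta_q=\tilde\Delta_{1-q}$ obeyed at Wigner-Dyson Anderson transitions. We also sum the highest power of $q$ at every loop order, in any dimension. The resulting singularity spectrum remains non-parabolic even as $\varepsilon\to0$. For correlations decaying as $r^{-2-\delta}$ we obtain the two-loop spectrum at fixed $d$, which is $\frac14q(1-q)\delta^2$ in three dimensions. This corrects the published long-range result.
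\end{abstract}

\maketitle

\section{Introduction}

At a quantum transition driven by disorder the wave functions fluctuate on all length scales, and each moment of their intensity has its own exponent.\cite{Evers} Weyl semimetals provide an example that is distinct from Anderson localization. In three dimensions a weak random potential is irrelevant at the node, while a strong one produces a diffusive metal.\cite{Fradkin,Review} At the critical point the moments of the local density of states (DOS) scale with the system size as $\overline{\rho^q}/\overline{\rho}^{\,q}\sim L^{-\tilde\Delta_q}$. Rare regions are expected to round the transition beyond a large crossover length.\cite{Rare} They are invisible in the perturbative renormalization group (RG), to which all statements of this paper refer.

Foster\cite{Foster} computed the two-loop dimensions of these moments for two dimensional Dirac fermions. Syzranov, Gurarie and Radzihovsky\cite{SGR} and Louvet, Carpentier and Fedorenko\cite{LCF16} obtained the corresponding spectrum at the transition with short-range (SR) disorder in $d=2+\varepsilon$. Long-range (LR) correlations decaying as $r^{-2-\delta}$ lead to a second universality class,\cite{LCF17} whose spectrum was studied by Brillaux, Carpentier and Fedorenko.\cite{BCF} The reported results are
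\begin{equation}\label{eq:old}
\tilde\Delta_q^{\rm SR}=\tfrac38\,q(1-q)\,\varepsilon^2,\qquad
\tilde\Delta_q^{\rm LR}=\tfrac3{16}\,q(1-q)\,\delta(\delta+\varepsilon).
\end{equation}
We know of no calculation at higher order. Both expressions describe a log-normal local DOS. Both also satisfy the reciprocity relation $\tilde\Delta_q=\tilde\Delta_{1-q}$ of the Wigner-Dyson classes,\cite{Mirlin} as noted for the SR case in Ref.~\onlinecite{LCF16}. A two-loop calculation cannot test either property, because every quadratic polynomial vanishing at $q=0$ and $q=1$ has them.

Here we show that both properties fail at the next order. Let $z$ be the dynamic exponent and $y=z-1$. Our main result is that in both universality classes, through third order in $\varepsilon$ and $\delta$,
\begin{equation}\label{eq:main}
\tilde\Delta_q=q(1-q)\,y^2\left[\tfrac32-\varepsilon+\left(2q-\tfrac12\right)y\right].
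\end{equation}
Its leading term confirms the first formula in Eq.~(\ref{eq:old}) and corrects the second. We also find $\tilde\Delta_q$ to all orders in the limit $y\to0$ with $qy$ fixed. This limit is modeled on the large-charge expansion of Ref.~\onlinecite{Badel}, and it is the one that controls the singularity spectrum.

Section~\ref{sec:model} defines the model and lists the known results that we use. Section~\ref{sec:spectrum} bounds the degree of $\tilde\Delta_q$ at each loop order, and Sec.~\ref{sec:high} sums the terms of highest degree. Equation~(\ref{eq:main}) is derived and checked in Sec.~\ref{sec:RG}. Section~\ref{sec:typ} applies it to the typical DOS, and Sec.~\ref{sec:sum} is a summary.

\section{Model}\label{sec:model}

We study one Weyl node with Hamiltonian $H=-i\bm\gamma\cdot\bm\partial+V(\bm r)$. The potential is Gaussian with zero mean. Its correlator in Fourier space is
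\begin{equation}\label{eq:g}
g(k)=\frac{k^{2-d}}{K_d}\,u(k),\qquad
u(k)=u_S\,(k/\mu)^{\varepsilon}+u_L\,(k/\mu)^{\delta},
\end{equation}
where $K_d=2/[(4\pi)^{d/2}\Gamma(d/2)]$ and $\mu$ is a reference scale. In the notation of Ref.~\onlinecite{BCF}, $u_{S,L}=2\Delta_{S,L}$. We introduce $N/2$ replicas of the two-component fermion, so that each closed loop carries a factor $N$. For $u_L=0$ this is the $O(N)$ Gross-Neveu model. The disordered system is $N=0$, but other values of $N$ will serve as a tool.

The continuation in $d$ requires one convention. Through two loops only the anticommutation relations of the $\gamma$ matrices are needed. At three loops the structure $\gamma^{[i}\gamma^j\gamma^{k]}\otimes\gamma^{[i}\gamma^j\gamma^{k]}$ appears. For two-component spinors it equals $-d(d-1)(d-2)\,\mathbb I\otimes\mathbb I$ in both $d=2$ and $d=3$, and we use this identity for all $d$. It then generates no new coupling or operator, and the factor $d-2$ postpones its effect on exponents to fourth order. One may instead treat such structures as independent couplings, which are enhanced at the SR fixed point when $N=0$.\cite{LCF16} We do not consider that continuation, whose extra couplings have no independent counterpart for a Weyl node in two or three dimensions.

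For $N=0$ the transition is governed by one of two fixed points (FPs).\cite{LCF17} With $\delta_c=\varepsilon-\varepsilon^2/4+\dots$, their dynamic exponents to two loops are given by
\begin{equation}\label{eq:y}
y^{\rm SR}=\frac\varepsilon2-\frac{\varepsilon^2}8\quad(\delta>\delta_c),\qquad
y^{\rm LR}=\frac\delta2\quad(0<\delta<\delta_c).
\end{equation}
The second relation also holds at fixed $d$. The nonanalytic part of $g(k)$ is renormalized only through its two ends, so that $du_L/d\ln L=(2y-\delta)u_L$.

We call the disorder marginal when $u(k)=u$ is constant. The one-loop self-energy then gives the inverse propagator at Matsubara frequency $\omega$ and cutoff $\Lambda$ as
$\bm\gamma\cdot\bm p\,(1-\frac{d-2}{d}u\ln\Lambda)-i\omega(1+u\ln\Lambda)$. Hence
\begin{equation}\label{eq:y1}
y=\frac{2(d-1)}{d}\,u+O(u^2).
\end{equation}

\section{Multifractal spectrum}\label{sec:spectrum}

The $q$th moment of the local DOS scales with the dimension $x_q$ of a product of $q$ scalar bilinears in distinct replicas.\cite{Foster,BCF} We take
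$\mathcal O_q=\prod_{j=1}^q\bar\psi_{2j-1}\psi_{2j}$,
which is renormalized by the same diagrams with $q$ open fermion lines and admits no internal contractions. Then
\begin{equation}
\tilde\Delta_q=x_q-qx_1,\qquad x_1=d-1-y .
\end{equation}
For $N\neq0$ these equations define $\tilde\Delta_q$ and $y$.

Let $G=H^{-1}$, and let $G_0$ be its value for $V=0$. By Wick's theorem the two-point function of $\mathcal O_q$ equals its free value times $\overline{W^q}$, where
\begin{equation}
W=\frac{{\rm tr}\,G(\bm 0,\bm r)G(\bm r,\bm 0)}{{\rm tr}\,G_0(\bm 0,\bm r)G_0(\bm r,\bm 0)} .
\end{equation}
The average includes the weight $(\det H)^{N/2}$. At a FP we therefore have
\begin{equation}\label{eq:cum}
\ln\overline{W^q}-q\ln\overline W=-2\tilde\Delta_q\ln(\Lambda r)+{\rm const},
\end{equation}
where each of the two end points contributes half of the logarithm.

The function $W$ has no term linear in $V$. That term is a trace of three $\gamma$ matrices contracted with the sides of a triangle, which are coplanar, so it vanishes even for Pauli matrices. The expansion of ${\rm Tr}\ln H$ also starts at order $V^2$. Now $\ln\overline{W^q}$ is a sum of joint Gaussian cumulants of $q\ln W$ and $(N/2){\rm Tr}\ln H$. A term with $m$ impurity lines contains $2m$ factors of $V$, and so has at most $m$ entries. This gives a counting rule:

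\medskip
\emph{The contribution of $m$ impurity lines to $\tilde\Delta_q$ is a polynomial in $q$ and $N$ of total degree at most $m$, divisible by $q(1-q)$.}
\medskip

Divisibility holds because the left side of Eq.~(\ref{eq:cum}) vanishes at $q=0$ and $q=1$. Renormalization preserves the rule, since the $m$th-order term in the relation between bare and renormalized couplings is independent of $q$ and has degree at most $m-1$ in $N$. In particular there is no one-loop multifractality, whatever the dimension and the form of $g(k)$.

\section{High moments to all orders}\label{sec:high}

\subsection{Ring diagrams}

We set $N=0$. A term $q^m$ with $m$ impurity lines requires every entry of the cumulant to be the part of $\ln W$ that is quadratic in $V$. The logarithm in Eq.~(\ref{eq:cum}) comes from modes with $1/r\ll k\ll\Lambda$. Near the origin these modes multiply $G_0(\bm0,\bm r)$ by the zero-energy Born series
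\begin{equation}
\Psi=\mathbb I-\int_k\frac{\bm\gamma\cdot\bm k}{k^2}V_{\bm k}
+\int_{k,p}\frac{(\bm\gamma\cdot\bm P)(\bm\gamma\cdot\bm p)}{P^2p^2}V_{\bm k}V_{\bm p}+\dots,
\end{equation}
with $\bm P=\bm k+\bm p$ and $\int_k=\int d^dk/(2\pi)^d$. The linear term is anti-Hermitian. To second order $\Psi^\dagger\Psi=(1+W_2)\mathbb I$, where $W_2=\int_{k,p}K(\bm k,\bm p)V_{\bm k}V_{\bm p}$ and
\begin{equation}\label{eq:K}
K(\bm k,\bm p)=-\frac{\bm k\cdot\bm p}{k^2p^2}+\frac{\bm P\cdot\bm p}{P^2p^2}+\frac{\bm P\cdot\bm k}{P^2k^2}
=\frac{2\,[k^2p^2-(\bm k\cdot\bm p)^2]}{k^2p^2P^2}.
\end{equation}
The cumulants of a Gaussian quadratic form are rings,
\begin{equation}\label{eq:ring}
\ln\overline{e^{qW_2}}-q\overline{W_2}=\sum_{m\ge2}\frac{(2q)^m}{2m}\int_{k_1,\dots,k_m}\prod_{i=1}^m g(k_i)K(\bm k_i,-\bm k_{i+1}),
\end{equation}
with $\bm k_{m+1}=\bm k_1$. Put $k_i=\mu e^{\tau_i}$, and let $\theta_i$ be the angle between $\bm k_i$ and $\bm k_{i+1}$. Then $k_ik_{i+1}K(\bm k_i,-\bm k_{i+1})=\kappa(\tau_i-\tau_{i+1},\theta_i)$, where
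\begin{equation}
\kappa(\tau,\theta)=\frac{\sin^2\theta}{\cosh\tau-\cos\theta}.
\end{equation}
This kernel is nonnegative, bounded, and exponentially small at large $|\tau|$. Each ring thus has no subdivergence, and its only logarithm comes from a common shift of the $\tau_i$. For marginal disorder the terms of highest degree are
\begin{equation}\label{eq:Tm}
\tilde\Delta_q\simeq-\sum_{m\ge2}\frac{(2qu)^m}{2m}T_m,\qquad
T_m=\int d\tau_2\cdots d\tau_m\Big\langle\prod_{i=1}^m\kappa(\tau_i-\tau_{i+1},\theta_i)\Big\rangle>0 ,
\end{equation}
where the brackets denote averages over directions in $d$ dimensions. Because $\kappa$ decays exponentially, the same formula holds for a slowly varying $u(k)$, with $u=u_S+u_L$, to leading order in $\varepsilon$ and $\delta$. Since $T_3>0$, the three-loop term has degree exactly three in $q$. It therefore cannot be invariant under $q\to1-q$.

\subsection{Two loops in any dimension}

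Differentiating $\int d\tau\,(\cosh\tau-\cos\theta)^{-1}=2(\pi-\theta)/\sin\theta$ with respect to $\cos\theta$ gives
\begin{equation}
T_2=2\big\langle\sin^2\theta+(\pi-\theta)\sin\theta\cos\theta\big\rangle
=2\Big(1+\frac1d\Big)\langle\sin^2\theta\rangle=\frac{2(d^2-1)}{d^2}.
\end{equation}
The second step is an integration by parts with the weight $\sin^{d-2}\theta$. By the counting rule the complete two-loop term is $q(1-q)T_2u^2$. With Eq.~(\ref{eq:y1}), any weak marginal disorder therefore gives
\begin{equation}\label{eq:two}
\tilde\Delta_q=\frac{d+1}{2(d-1)}\,q(1-q)\,y^2+O(y^3).
\end{equation}
This applies to the LR FP as $\delta\to0$ at fixed $d>2$, where the SR coupling is irrelevant. We obtain
\begin{equation}\label{eq:LRd}
\tilde\Delta_q^{\rm LR}=\frac{d+1}{8(d-1)}\,q(1-q)\,\delta^2+O(\delta^3).
\end{equation}
In three dimensions this is $\frac14q(1-q)\delta^2$, with no expansion in $\varepsilon$.

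Equation~(\ref{eq:LRd}) disagrees with the LR formula in Eq.~(\ref{eq:old}). At fixed $\varepsilon$ that formula is linear in $\delta$, and hence in the disorder strength, which the counting rule excludes. In the double expansion, the $m=2$ ring gives the two-loop function $6q(1-q)(\Delta_S+\Delta_L)^2$. Its value at the LR FP is $\frac38q(1-q)\delta^2$. This coincides with the result of Ref.~\onlinecite{BCF} at $\delta=\varepsilon$ and at $\delta=0$, the two limits tested there.

\subsection{Summation}

The kernel $\kappa$ is diagonal on the functions $e^{is\tau}Y_\ell$, where $Y_\ell$ is a spherical harmonic of multiplicity $n_\ell$. To find its eigenvalues $w_\ell(s)$ we start from the massless one-loop integral with a traceless numerator.\cite{CKT} It states that $[2(\cosh\tau-\cos\theta)]^{-1}$ has the eigenvalues $e_\ell(s)=\frac12\Gamma(\frac d2)\Gamma(\frac d2-1)R_\ell(s)$, where
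\begin{equation}
R_\ell(s)=\frac{\Gamma(\frac{\ell+1+is}2)\,\Gamma(\frac{\ell+1-is}2)}{\Gamma(\frac{\ell+d-1+is}2)\,\Gamma(\frac{\ell+d-1-is}2)} .
\end{equation}
Write $\kappa=\cosh\tau+\cos\theta-\sinh^2\tau/(\cosh\tau-\cos\theta)$. Multiplication by $e^{\pm2\tau}$ shifts $s$ by $\mp2i$, so that
$w_\ell(s)=e_\ell(s)-\frac12e_\ell(s-2i)-\frac12e_\ell(s+2i)$.
For $\ell=0,1$ the shift of contour also yields residues that do not decay in $\tau$. They cancel $\cosh\tau+\cos\theta$, since $\kappa$ decays. Using
\begin{equation}
\frac{R_\ell(s\mp2i)}{R_\ell(s)}-1=\frac{2(d-2)(1\pm is)}{(\ell-1\mp is)(\ell+d-1\pm is)},
\end{equation}
we find
\begin{equation}\label{eq:w}
w_\ell(s)=2\,\Gamma^2(\tfrac d2)\,R_\ell(s)\,
\frac{(d-1)s^2-(\ell-1)(\ell+d-1)}{[s^2+(\ell-1)^2]\,[s^2+(\ell+d-1)^2]} .
\end{equation}
Now $T_m=\sum_\ell n_\ell\int\frac{ds}{2\pi}w_\ell^m$. In the limit $y\to0$ with $t=2qu=qy\,d/(d-1)$ fixed, only the terms (\ref{eq:Tm}) survive, and
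\begin{equation}\label{eq:F}
\tilde\Delta_q\to F_d(t)=\frac12\sum_{\ell\ge0}n_\ell\int_{-\infty}^\infty\frac{ds}{2\pi}\Big\{\ln[1-t\,w_\ell(s)]+t\,w_\ell(s)\Big\}.
\end{equation}
Because $\kappa\ge0$, the eigenvalue of largest modulus is $w_0(0)$, and the series in $t$ has radius of convergence $1/w_0(0)$. For the LR FP in three dimensions, $t=3q\delta/4$, $n_\ell=2\ell+1$ and $w_0(0)=\pi^2/4$.

Near two dimensions $t=q\varepsilon$ at the SR FP and $t=q\delta$ at the LR FP. Here $R_\ell=1$, $n_0=1$ and $n_{\ell\geq1}=2$. The lowest eigenvalues are $w_0=2/(s^2+1)$ and $w_1=2/(s^2+4)$. For $\ell\ge2$ we have $\int ds\,w_\ell=0$, and the numerator of $1-tw_\ell$ is $(s^2+\Omega_1^2)(s^2+\Omega_2^2)$ with
\[
\Omega_1^2+\Omega_2^2=2(\ell^2+1-t),\qquad \Omega_1^2\Omega_2^2=(\ell^2-1)(\ell^2-1+2t).
\]
The integral $\int\frac{ds}{2\pi}\ln\frac{s^2+\Omega^2}{s^2+\Omega'^2}=\Omega-\Omega'$ then gives, for $-\frac32<t<\frac12$,
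\begin{align}
F_2(t)={}&\tfrac12\sqrt{1-2t}+\sqrt{4-2t}-\tfrac52+t\nonumber\\
&+\sum_{\ell\ge2}\left\{\Big[2(\ell^2+1-t)+2\sqrt{(\ell^2-1)(\ell^2-1+2t)}\Big]^{1/2}-2\ell\right\}.\label{eq:F2}
\end{align}
Since $\sum_{\ell\ge2}[\ell(\ell^2-1)]^{-1}=\frac14$ and $\sum_{\ell\ge2}[\ell(\ell^2-1)^2]^{-1}=\frac1{16}$, its expansion is
\begin{equation}\label{eq:F2exp}
F_2(t)=-\tfrac38t^2-\tfrac14t^3+O(t^4).
\end{equation}

\section{Renormalization group at three loops}\label{sec:RG}

The rings give only the $q^3$ part of the three-loop term. We obtain the rest from its polynomial dependence on $N$. Large-$N$ data have been used in this way for other RG functions of the Gross-Neveu model.\cite{Kivel}

\subsection{Form of the third-order term}

We use normalization conditions at the scale $\mu$ rather than minimal subtraction. The RG functions then have coefficients that are regular at $\varepsilon=\delta=0$. With $u=u_S+u_L$ and $v=(\varepsilon-\delta)u_L$, Eq.~(\ref{eq:g}) becomes
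\begin{equation}
u(k)=(k/\mu)^\varepsilon\left[u+v\,\frac{(k/\mu)^{\delta-\varepsilon}-1}{\varepsilon-\delta}\right].
\end{equation}
Both vertices are regular at $\delta=\varepsilon$, and $\delta$ appears only in terms that contain $v$. We count $u$, $\varepsilon$ and $\delta$ as first order and $v$ as second order. We need $v\ne0$ only for $N=0$. The one-loop flow\cite{LCF16,LCF17} is
\begin{equation}\label{eq:flow}
\frac{du}{d\ln L}=-\varepsilon u+v+(2-N)u^2+\dots
\end{equation}
We may use $y=u+\dots$ as a coupling in place of $u$. Every FP then satisfies $v=\varepsilon y-(2-N)y^2$ up to terms of third order.

By the counting rule, the terms allowed in $\tilde\Delta_q/[q(1-q)]$ through third order are $y^2$, $\varepsilon y^2$ and $vy$ from two impurity lines, and $y^3$, $qy^3$ and $Ny^3$ from three. Eliminating $v$ gives
\begin{equation}\label{eq:ansatz}
\tilde\Delta_q=q(1-q)\,y^2\left[\tfrac32+c_1\varepsilon+(c_2N+c_3q+c_4)\,y\right],
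\end{equation}
with the same four numbers $c_i$ at all these FPs. Three families of FPs determine them.

\begin{enumerate}
\item[(i)] At the LR FP with $N=0$ and $\delta\to0$, Eq.~(\ref{eq:ansatz}) must reduce to Eq.~(\ref{eq:two}). Since $(d+1)/[2(d-1)]=\frac32-\varepsilon+O(\varepsilon^2)$, we get $c_1=-1$.

\item[(ii)] At the SR FP with $N\to\infty$, the propagator of $V$ is the inverse of the fermion bubble, which is proportional to $k^{2-d}/N$. This is weak marginal disorder. The variance of $\ln W$ is of order $N^{-2}$, and the non-Gaussian vertices of $V$ correct it only at order $N^{-3}$. Thus Eqs.~(\ref{eq:y1}) and (\ref{eq:two}) hold at leading order in $1/N$. Equation~(\ref{eq:flow}) gives $Ny\to-\varepsilon+O(\varepsilon^2)$, so $c_1-c_2=-1$ and $c_2=0$.

\item[(iii)] For $N=2$ and $\varepsilon=v=0$ the beta function is that of the Thirring model and vanishes, so every $y$ is a FP. We now compute $\tilde\Delta_q$ on this line and find $c_3=2$ and $2c_2+c_4=-\frac12$.
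\end{enumerate}

\subsection{The line of fixed points at $N=2$}

In two dimensions the interaction is the product of the left and right $so(N)$ currents. Their modes obey
\begin{equation}
[J^a_m,J^b_n]=if^{abc}J^c_{m+n}+m\,\delta^{ab}\delta_{m+n,0},\qquad f^{abc}f^{abd}=2(N-2)\delta^{cd},
\end{equation}
with roots of squared length 2, and likewise for $\bar J$. On a circle of unit radius the Hamiltonian is
\begin{equation}
\mathcal H=L_0+\bar L_0+h\sum_mU_m,\qquad U_m=J^a_m\bar J^a_m ,
\end{equation}
with a cutoff on $|m|$. The only marginal operators allowed by the symmetries are the interaction and the kinetic term. This cutoff therefore differs from a covariant one only by a redefinition of the coupling and of the velocity $c$. At a FP, an operator of dimension $x$ corresponds to a state of energy $cx$ above the vacuum.

Each order in $h$ is polynomial in $N$. We work with an integer $N>2q$ and then set $N=2$. At that value the adjoint Casimir vanishes, and so does the triangle $f^{abd}f^{ace}f^{dcg}\propto(N-2)f^{beg}$. This simplification is familiar from current-current deformations of supergroup models.\cite{CMS} The states needed here are affine descendants, and we compute their energies directly.

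\emph{The state.} The highest-weight state $|q\rangle$ of the multiplet of $\mathcal O_q$ has the lowest left mode and the lowest right mode filled for each of $q$ complex flavors. It is the unique state of lowest energy with these charges. Hence $U_m|q\rangle=0$ for $m>0$, and nondegenerate perturbation theory applies. Write $Q=J_0$ and $\bar Q=\bar J_0$. Then $U_0|q\rangle=Q\cdot\bar Q|q\rangle=q|q\rangle$. Since $U_{-m}$ raises the unperturbed energy by $2m$,
\begin{align}
E_q={}&q(1+h)-h^2\sum_{m>0}\frac{\langle U_mU_{-m}\rangle}{2m}\nonumber\\
&+h^3\left[\sum_{m>0}\frac{\langle U_m[U_0,U_{-m}]\rangle}{4m^2}
+\sum_{m,n>0}\frac{\langle U_{m+n}U_{-n}U_{-m}\rangle}{2m(m+n)}\right]+O(h^4).\label{eq:PT}
\end{align}
Here brackets denote expectation values in $|q\rangle$ with the vacuum values subtracted. The last sum includes the Hermitian conjugate process.

Between left-moving states that have $q$ fermions in the lowest mode,
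\begin{equation}\label{eq:AB}
J^a_mJ^b_{-m}=A_m^{ab}+\delta_{m1}B^{ab},\qquad
A_m^{ab}=m\delta^{ab}+if^{abc}Q^c,\qquad B^{ab}=J^b_{-1}J^a_1 .
\end{equation}
The operator $B^{ab}$ removes a pair of fermions in the adjoint state $a$ and creates a pair in the state $b$. Let $\lambda_i$ be the generators acting on the $i$th fermion, and $S=\lambda_i+\lambda_j$ those of a pair. Then
\begin{equation}\label{eq:pairs}
B^{aa}=\sum_{i<j}1,\qquad if^{abc}B^{ab}=\sum_{i<j}S^c,\qquad
if^{ade}\,if^{cbd}B^{ab}=-\sum_{i<j}S^cS^e .
\end{equation}
On $|q\rangle$ the product of the generators of two fermions acts as the exchange of their flavors. This gives $\lambda_i\cdot\lambda_j=-1$ and $\lambda_i\cdot\bar Q=1$. At $N=2$ we thus have
\begin{equation}\label{eq:eig}
S\cdot S=0,\qquad S\cdot\bar Q=2,\qquad S\cdot(Q-S)=-2(q-2).
\end{equation}

\emph{Second order.} The product $A_m^{ab}\bar A_m^{ab}$ is a vacuum term at $N=2$, and $B^{ab}\bar B^{ab}=U_{-1}U_1$ annihilates $|q\rangle$. The two mixed terms give
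\begin{equation}\label{eq:E2}
\langle U_mU_{-m}\rangle=2\delta_{m1}\sum_{i<j}\langle1+S\cdot\bar Q\rangle=3q(q-1)\,\delta_{m1}.
\end{equation}

\emph{Third order, first sum.} With $D=Q-\bar Q$, the algebra at $N=2$ gives $[U_0,U_{-m}]=if^{cbd}J^b_{-m}\bar J^d_{-m}D^c$. Therefore
\begin{equation}
\langle U_m[U_0,U_{-m}]\rangle=if^{cbd}\big\langle(A_m+\delta_{m1}B)^{ab}(\bar A_m+\delta_{m1}\bar B)^{ad}D^c\big\rangle .
\end{equation}
The $A\bar A$ terms vanish by antisymmetry or contain the Casimir or the triangle. The $B\bar B$ term contains $U_1D^c|q\rangle$. This state is zero, because it has only $2q-4$ fermions while its total charge is at least $2q-2$. The two mixed terms are equal, and by Eq.~(\ref{eq:pairs}) each is
$-\sum_{i<j}\langle S\cdot D+S^c(S\cdot\bar Q)D^c\rangle$.
We split $D=S+(Q-S)-\bar Q$. Both $S^cS^eS^c$ and $S^cS^e[\bar Q^e,\bar Q^c]$ are proportional to $N-2$, so Eq.~(\ref{eq:eig}) gives
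\[
\langle S\cdot D\rangle=-2(q-2)-2,\qquad
\langle S^c(S\cdot\bar Q)D^c\rangle=-4(q-2)-4 .
\]
Each mixed term thus receives $6(q-1)$ from each of the $q(q-1)/2$ pairs, and
\begin{equation}\label{eq:E3a}
\langle U_m[U_0,U_{-m}]\rangle=6q(q-1)^2\,\delta_{m1}.
\end{equation}

\emph{Third order, second sum.} The mode $J_{m+n}$ annihilates the left-moving state, since $m+n\ge2$. Commuting it to the right gives
\begin{equation}
J^a_{m+n}J^b_{-n}J^c_{-m}=if^{abd}(A_m+\delta_{m1}B)^{dc}+\delta_{n1}\,if^{acd}B^{db}.
\end{equation}
We multiply this by its right-moving copy. The two direct products contain the Casimir. The cross terms involving $A$ or $\bar A$ contain the Casimir or the triangle. What remains is
$2\delta_{m1}\delta_{n1}\,if^{abd}\,if^{ace}\langle B^{dc}\rangle\langle\bar B^{eb}\rangle$.
The matrix $\langle B\rangle$ projects on the occupied pairs, which are the root vectors $E_\xi$ with $\xi=e_i+e_j$ and $i<j\le q$. The contraction equals $\sum_{\xi,\eta}\|[E_\xi,E_{-\eta}]\|^2$. The summand is 2 for $\eta=\xi$, it is 1 for each of the $2(q-2)$ roots that share one index with $\xi$, and it is zero otherwise. Hence
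\begin{equation}\label{eq:E3b}
\langle U_{m+n}U_{-n}U_{-m}\rangle=2q(q-1)^2\,\delta_{m1}\delta_{n1}.
\end{equation}

Inserting Eqs.~(\ref{eq:E2}), (\ref{eq:E3a}) and (\ref{eq:E3b}) into Eq.~(\ref{eq:PT}), we obtain
\begin{equation}
E_q=q(1+h)-\tfrac32q(q-1)h^2+2q(q-1)^2h^3+O(h^4).
\end{equation}
The velocity is the energy of the current state, which has $x=1$. For $N=2$ the current is Abelian, and a Bogoliubov transformation gives $c=\sqrt{1-h^2}$. Then $y=1-E_1/c$ implies $h=-y-\frac12y^2+O(y^3)$, and
\begin{equation}\label{eq:N2}
\tilde\Delta_q=\frac{E_q-qE_1}{c}=q(1-q)\,y^2\left[\tfrac32+\left(2q-\tfrac12\right)y\right]+O(y^4).
\end{equation}
This gives $c_3=2$ and $c_4=-\frac12$, and completes the derivation of Eq.~(\ref{eq:main}).

\subsection{Critical spectra}

We now substitute Eq.~(\ref{eq:y}) into Eq.~(\ref{eq:main}). Only the two-loop value of $y$ is required.
\begin{enumerate}
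\item[(i)] At the SR FP,
\begin{equation}\label{eq:SR}
\tilde\Delta_q^{\rm SR}=q(1-q)\left[\frac38\varepsilon^2+\frac{q-2}{4}\,\varepsilon^3\right]+O(\varepsilon^4).
\end{equation}
\item[(ii)] At the LR FP, up to terms of fourth order in $\varepsilon$ and $\delta$,
\begin{equation}\label{eq:LR}
\tilde\Delta_q^{\rm LR}=q(1-q)\left[\frac38\delta^2-\frac14\varepsilon\delta^2+\frac{4q-1}{16}\,\delta^3\right].
\end{equation}
\end{enumerate}
The two spectra join continuously at $\delta=\delta_c$. In both classes reciprocity is violated, at leading order, by
\begin{equation}
\tilde\Delta_q-\tilde\Delta_{1-q}=2q(1-q)(2q-1)(z-1)^3 .
\end{equation}

\subsection{Checks}

The rings and the current algebra are independent calculations. Each reproduces the known SR two-loop coefficient.\cite{Foster,SGR} They also agree at three loops, since the term $-\frac14q^3\varepsilon^3$ in Eq.~(\ref{eq:SR}) is the cubic term of Eq.~(\ref{eq:F2exp}).

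A further check, not used in the derivation, tests the remaining constant. The projector onto the $O(N)$ representation of $\mathcal O_2$ has a pole at $N=1$ whose residue is the singlet. By Cardy's argument\cite{Cardy} one expects $x_2$ to coincide there with the dimension of the four-fermion interaction. In minimal subtraction, with $u=-g/2\pi$ in the notation of Ref.~\onlinecite{FGKT}, the beta function and the dimension of the singlet bilinear are
\begin{align}
\mu\,\partial_\mu u&=\varepsilon u+(N-2)\left[u^2+u^3-\tfrac14(N-7)u^4\right],\label{eq:MS}\\
x_s&=d-1+(N-1)\left[u+\tfrac12u^2-\tfrac14(2N-3)u^3\right].
\end{align}
The three-loop term of $y$ is quadratic in $N$, so three conditions fix it. These are $x_1=x_s$ at $N=0$, the Thirring relation $x_1x_s=1$ at $N=d=2$, and Eq.~(\ref{eq:y1}) with $\varepsilon=-Nu$ at large $N$. In the last case the strength of the inverse bubble differs from $u$ only at relative order $\varepsilon^3$. The result is
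\[
y=u+\tfrac12(1-N)u^2+\tfrac14(3-N^2)u^3 .
\]
At $N=1$ we have $\varepsilon=u+O(u^2)$, and Eq.~(\ref{eq:ansatz}) gives $\tilde\Delta_2=-3u^2-5u^3$. Hence
\[
x_2=2(d-1)-2u-3u^2-6u^3 .
\]
This is exactly $d+\partial_u(\mu\partial_\mu u)$ as computed from Eq.~(\ref{eq:MS}).

\section{Typical DOS and singularity spectrum}\label{sec:typ}

The singularity spectrum is defined by $\alpha=d+\partial_q\tilde\Delta_q$ and $\tilde f=d+q\,\partial_q\tilde\Delta_q-\tilde\Delta_q$. Its maximum, reached at $q=0$, lies at
\begin{equation}
\alpha_0^{\rm SR}=d+\tfrac38\varepsilon^2-\tfrac12\varepsilon^3,\qquad
\alpha_0^{\rm LR}=d+\tfrac38\delta^2-\tfrac14\varepsilon\delta^2-\tfrac1{16}\delta^3 .
\end{equation}
The exponents of the typical and average DOS differ by $\nu(\alpha_0-d)$, according to the scaling relation of Ref.~\onlinecite{BCF}. The correlation length exponents are\cite{LCF17} $1/\nu^{\rm SR}=\varepsilon+\varepsilon^2/2+\dots$ and $1/\nu^{\rm LR}=\delta+\dots$. Using Eq.~(\ref{eq:LRd}) for the LR case, we find
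\begin{equation}
(\beta_{\rm typ}-\beta)^{\rm SR}=\tfrac38\varepsilon-\tfrac{11}{16}\varepsilon^2+O(\varepsilon^3),\qquad
(\beta_{\rm typ}-\beta)^{\rm LR}_{d=3}=\tfrac14\delta+O(\delta^2).
\end{equation}
The $[0/1]$ Pad\'e approximant of $(\alpha_0^{\rm SR}-d)/\varepsilon^2$ gives $\alpha_0^{\rm SR}\approx3.16$ in three dimensions. This is below the two-loop estimate $3.6$, and within the range $3.7\pm0.6$ inferred from simulations in Ref.~\onlinecite{BCF}. It is only indicative, because at $\varepsilon=1$ the third-order term exceeds the second.

Away from its maximum, no finite loop order describes $\tilde f$. A change of $\tilde f$ of order one requires $q\sim1/\varepsilon$, where all loop orders contribute equally. For $\varepsilon\to0$ the SR spectrum is given parametrically by
\begin{equation}
\alpha-d=\varepsilon F_2'(t),\qquad \tilde f=2+tF_2'(t)-F_2(t).
\end{equation}
The same holds at the LR FP with $\delta$ in place of $\varepsilon$. By Eq.~(\ref{eq:F2}), $\tilde f$ vanishes at $t\approx0.495$ and $t\approx-1.46$, where $\alpha-d\approx-4.5\,\varepsilon$ and $1.8\,\varepsilon$. The two-loop parabola would give $\mp\sqrt3\,\varepsilon$. It thus strongly underestimates the largest wave function intensities, however small $\varepsilon$ is. This differs from the Anderson transition, whose spectrum does become parabolic as $d\to2$.\cite{Evers}

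\section{Summary}\label{sec:sum}

We have obtained the three-loop multifractal spectra (\ref{eq:SR}) and (\ref{eq:LR}) of both universality classes of the Weyl semimetal-diffusive metal transition. They follow from the single relation (\ref{eq:main}) between $\tilde\Delta_q$ and the dynamic exponent. The terms of highest degree in $q$ have been summed to all orders in Eq.~(\ref{eq:F}). The log-normal statistics and the reciprocity symmetry found earlier are both artifacts of the two-loop approximation.

For LR disorder with small $\delta$, Eqs.~(\ref{eq:LRd}) and (\ref{eq:F}) hold directly in three dimensions and need no continuation of the spin algebra. They are the most direct predictions for a numerical test, at sizes below the rare-region crossover length.

\end{document}
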